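\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Bounding the sumset by the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume that, as conjectured, a linear equation has $e^{o(r)}$ nondegenerate solutions in a multiplicative group of rationals of rank $r$. We show that then every finite set of integers $A$ has at least $|A|^{13/7-\e}$ sums or products, and that the Erd\H os--Szemer\'edi conjecture holds whenever $|AA|\le |A|^{11/6}$. The main tool, which is unconditional, is a structure theorem for sets whose productset is smaller than $|A|^2$ by any fixed power.
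\end{abstract}

\maketitle

\section{Introduction}

For a finite set of numbers $A$ we write
\[A+A=\{a+b: a,b\in A\},\qquad AA=\{ab: a,b\in A\},\]
and $kA$, $A^{(k)}$ for the sets of $k$-fold sums and products. Erd\H os and Szemer\'edi \cite{ESz} conjectured that sets of integers satisfy
\[\max\{|A+A|,|AA|\}\ge |A|^{2-o(1)}.\]
Elekes \cite{El} proved this with exponent $5/4$, and Solymosi \cite{So} with $4/3$. Konyagin and Shkredov \cite{KS} passed $4/3$, Cushman \cite{Cu} reached $4/3+10/4407$, and there is a further refinement in \cite{ZWZ}. For integers with few prime factors the exponents $3/2$ \cite{HRSZ} and $12/7$ \cite{ABP} have been obtained.

The general bounds above hold for real numbers too. For real numbers, however, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have disproved the conjecture, and the exponent is now known to be at most $1.95835$ \cite{ZZW}. A proof for integers must therefore use a property of $\Q$ which $\mathbb R$ does not have. We show that one classical conjectural property of this kind already gives the exponent $13/7=1.857\ldots$.

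A solution of $x_1+\dots+x_k=1$ is \emph{nondegenerate} if no nonempty subsum of the left side vanishes. Evertse, Schlickewei and Schmidt \cite{ESS} proved that a multiplicative group of rank $r$ contains at most $e^{O_k(r+1)}$ nondegenerate solutions.

\begin{conjecture}\label{unit}
For every $k\ge 2$ and $\e>0$ there is a constant $C$ such that $x_1+\dots+x_k=1$ has at most $Ce^{\e r}$ nondegenerate solutions in any subgroup of $\Q^\times$ of rank $r$.
\end{conjecture}

Conjectures of this type go back to Erd\H os, Stewart and Tijdeman \cite{EST}, and the stronger bound $\exp(O_k(r^{1-c_k}))$ has been suggested; see \cite{ESS,BSSZ}. It is shown in \cite{BSSZ} that the statement fails for subgroups of $\mathbb R^\times$. Over $\Q$ it is open.

\emph{Our sum-product bounds are conditional on Conjecture \ref{unit}.} We do not improve the unconditional exponent, and even conditionally we reach the exponent $2$ only in the range $|AA|\le |A|^{11/6}$.

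\section{Results}

\begin{theorem}\label{main}
Assume Conjecture \ref{unit}. For every $\e>0$ and every finite set of rational numbers $A$,
\[|A+A|\gg_\e |A|^{-\e}\min\left\{|A|^2,\ \frac{|A|^{13}}{|AA|^6}\right\}.\]
\end{theorem}

\begin{corollary}
Assume Conjecture \ref{unit}, and let $A$ be a finite set of integers. Then
\[\max\{|A+A|,|AA|\}\gg_\e |A|^{13/7-\e}.\]
If $|AA|\le |A|^{11/6}$, then $|A+A|\gg_\e|A|^{2-\e}$.
\end{corollary}

The link between products and groups of small rank is the next theorem, which is unconditional. Here $H$ is Shannon entropy, logarithms are natural, and $\pi_V$ is the quotient map by a subspace $V$.

\begin{theorem}\label{structure}
For every $0<\e\le1$ there is a constant $C$ with the following property. Let $X,Y$ be independent random variables in $\Z^d$, each taking at most $N\ge2$ values. Then there is a subspace $V\subset\Q^d$ with $\dim V\le C\log N$ and
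\[H(\pi_VX+\pi_VY)\ge H(\pi_VX)+H(\pi_VY)-\e\log N.\]
If $X$ and $Y$ are uniform on $A$ and $B$, then at least $\e|A|/2$ elements of $A$ are covered by $N^{2\e}|A+B|/|B|$ translates of $V$.
\end{theorem}

Affinely independent points show that the first power of $|A+B|/|B|$ is best possible. The weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT} has a smaller dimension, but it loses a large power of the doubling constant. So it says nothing when $|AA|$ is close to $|A|^2$, which is the case we need.

\subsection{Proof of Theorem \ref{main}}
We first describe the idea in a model case. Pretend that $A$ is invariant under multiplication by a large group $G$ of small rank, and under addition of a large additive group $P$. A coset of $G$ cannot have many points in $P$, since their sums would coincide and give too many solutions of a unit equation. Hence $P$ and $\lambda P$ are almost disjoint for most $\lambda\in G$. But $A$ is invariant under $\lambda P$ as well, so we may replace $P$ by the much larger group $P+\lambda P$. Repeating this, $P$ outgrows $A$.

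In reality $A$ is only partly invariant under either operation, and each dilation costs more than the one before. We will use three dilations. The rigorous argument follows.

\medskip

We let $N\to\infty$ and write $n=\log N$. Throughout, $\Gamma$ is a subgroup of $\Q^\times$ of rank $O(\log N)$, and its cosets are called \emph{classes}. The constants in $O(\log N)$, $N^{O(1)}$ and $O(1)$, and the rate of decay of $o(1)$, may depend on fixed parameters such as $\e$. The constants in $O(\e)$ are absolute. Conjecture \ref{unit}, applied to the group generated by $\Gamma$, $-1$ and the coefficients, gives the following.
\begin{itemize}
\item[(U)] For fixed $k$, and uniformly in $c_1,\dots,c_k\in\Q^\times$, the equation $\sum c_ix_i=0$ has, up to a common factor, $N^{o(1)}$ solutions in $\Gamma$ with no vanishing proper subsum.
\end{itemize}

Let $E(B,W)$ be the number of solutions of $b+w=b'+w'$ with $b,b'\in B$ and $w,w'\in W$.

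\begin{lemma}\label{energy}
Assume {\rm(U)}. Let $B\subset\Q^\times$ have size $N^{O(1)}$ and meet at most $M$ classes.
\begin{itemize}
\item[(a)] Every $h\ne0$ has at most $MN^{o(1)}$ representations as a difference of two elements of $B$.
\item[(b)] If $W\subset\Q$ has size $N^{O(1)}$, then $E(B,W)\le N^{o(1)}(|B|+M^2)|W|$.
\end{itemize}
\end{lemma}

The additive group of the model case is replaced by the following notion. We call $P\subset\Q$ a \emph{set of $\delta$-periods} if there is a probability measure $\nu$, supported on $N^{O(1)}$ rationals, such that
\[\sum_x\min\{\nu(x),\nu(x+h)\}\ge\delta\qquad\text{for all }h\in P.\]
Nonzero dilates of $P$ are again sets of $\delta$-periods. If $P'$ is a set of $\delta'$-periods, then convolving the two measures shows that $P+P'$ and $P-P'$ are sets of $\delta\delta'$-periods.

\begin{lemma}\label{periods}
Assume {\rm(U)}. Let $P$ be a set of $\delta$-periods, and let $B$, $M$ be as in Lemma \ref{energy}.
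\begin{itemize}
\item[(a)] At most $\delta^{-1}N^{o(1)}(|B|+M^2)$ pairs in $B\times B$ have their difference in $P$.
\item[(b)] $P$ has at most $\delta^{-2}N^{o(1)}$ elements in any one class.
\end{itemize}
\end{lemma}

\begin{lemma}\label{blocks}
Let $\sigma>0$, let $\e$ be small in terms of $\sigma$, and let $N$ be large. Suppose that $B\subset\Q$ satisfies $\e N/2\le|B|\le N$ and $|B+B|\le N^{2-\sigma}$. Suppose also that every $h\ne0$ has at most $N/t$ representations as a difference of two elements of $B$, where $N^{-2\e}\le t\le N$.

Then at least $\e|B|$ elements of $B$ can be partitioned into \emph{blocks} of size $R=\lceil tN^{\sigma-20\e}\rceil$, so that the differences within the blocks together form a set of $N^{-3\e}$-periods.
\end{lemma}

We now deduce Theorem \ref{main}. Discarding about half of $A$ and changing signs, we may assume that $A$ is positive. Fix $\sigma,\tau>0$, and suppose that there are arbitrarily large sets with
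\[|A|=N,\qquad |A+A|\le N^{2-\sigma},\qquad |AA|\le N^{2-\tau}.\]
It is enough to show that $\sigma+6\tau\le1$. Let $\e$ be small in terms of $\sigma$.

\medskip
\noindent\emph{Classes and blocks.}
Unique factorization places $A$ in a group isomorphic to $\Z^d$. Theorem \ref{structure}, with $\e^5$ in place of $\e$, gives a group $\Gamma$ of rank $O(\log N)$ whose quotient map $\pi$ satisfies
\begin{equation}\label{sidon}
H(\pi(a)\mid \pi(ac))\le\e^5n
\end{equation}
for independent uniform $a,c\in A$. By pigeonholing there are a number $U$ with $1\le U\le N^{1+\e}$ and a set $A_1\subset A$ with $|A_1|\ge\e N/2$, such that every class meeting $A_1$ has between $UN^{-\e}$ and $U$ elements in it. Thus $A_1$ meets $M\le N^{1+\e}/U$ classes.

By Lemma \ref{energy}(a), we can apply Lemma \ref{blocks} to $A_1$ with $t=UN^{-2\e}$. We get $A_2\subset A_1$ with $|A_2|\ge\e^2N/2$, partitioned into blocks of size
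\begin{equation}\label{Rsize}
R=\lceil UN^{\sigma-22\e}\rceil\ge U.
\end{equation}
Let $D$ be the set of differences within the blocks.

\medskip
\noindent\emph{Popular ratios.}
From now on $a$ and $c$ are independent and uniform on $A_2$. This amounts to conditioning \eqref{sidon} on an event of probability at least $\e^4/4$, so $H(\pi(c)\mid\pi(ac))\le4\e n$. Also $H(c\mid ac)\ge\tau n-O(1)$. Hence
\[H(c\mid ac,\pi(c))\ge(\tau-5\e)n.\]
Let $(a',c')$ be a conditionally independent copy of $(a,c)$, given $ac$, $\pi(a)$ and $\pi(c)$. Put
\[\lambda=a'/a=c/c'\in\Gamma,\qquad \Delta=H(a'\mid a)=H(\lambda\mid a),\qquad J=I(a;\lambda).\]
The pair $(a,a')$ is exchangeable, and $H(c'\mid c)=\Delta$ by symmetry. Since $a$ and $c$ are independent,
\[J\le I(a;c,c')=H(c'\mid c)-H(c'\mid a,c).\]
We conclude that
\begin{equation}\label{excess}
\Delta-J\ge(\tau-5\e)n,\qquad \Delta\le\log U.
\end{equation}

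\medskip
\noindent\emph{The walk.}
Define a Markov chain $x_0,y_0,x_1,y_1,\dots,x_3,y_3$ in $A_2$. The point $x_0$ is uniform, $y_j$ is uniform in the block of $x_j$, and $x_{j+1}$ is obtained from $y_j$ as $a'$ is obtained from $a$. Each of these points is uniform on $A_2$. Put
\[\lambda_j=x_j/y_{j-1},\qquad \omega_j=(\lambda_1,\dots,\lambda_j),\qquad e_j=H(x_0,y_j\mid\omega_j).\]
Let $Q_0=D$ and $Q_j=\lambda_jQ_{j-1}+D$. Then
\begin{equation}\label{Q}
y_j-\lambda_1\cdots\lambda_jx_0\in Q_j,
\end{equation}
and $Q_j$ is a set of $N^{-O(\e)}$-periods which depends only on $\omega_j$.

For fixed $\omega_j$, apply Lemma \ref{periods}(a) to $A_2\cup\lambda_1\cdots\lambda_jA_2$, which meets at most $M$ classes. This gives
\begin{equation}\label{upper}
e_j\le\max\{n,\ 2n-2\log U\}+O(\e)n.
\end{equation}
We have $e_0=n+\log R-O(1)$. So by \eqref{Rsize} the maximum in \eqref{upper} is attained by its second term. We claim that
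\begin{equation}\label{step}
e_j\ge e_{j-1}+\Delta-jJ-O(\e)n\qquad(j=1,2,3).
\end{equation}

By the Markov property,
\begin{equation}\label{cost}
I(x_0,y_{j-1};\lambda_j\mid\omega_{j-1})=H(\lambda_j\mid\omega_{j-1})-\Delta\le J.
\end{equation}
Given $\omega_j$, the points $x_j$ and $y_{j-1}$ determine each other. Therefore $H(x_0,x_j\mid\omega_j)\ge e_{j-1}-J$, and
\begin{equation}\label{chi}
e_j\ge e_{j-1}-J+\log R-\chi,\qquad\text{where }\chi=H(x_j\mid x_0,y_j,\omega_j).
\end{equation}
It also follows from \eqref{cost} that
\[I(y_j;\omega_j)\le I(x_j;\omega_j)=I(y_{j-1};\omega_j)\le I(y_{j-1};\omega_{j-1})+J,\]
so $I(y_j;\omega_j)\le jJ$. Since $x_j$ and $\omega_{j-1}$ are independent given $y_{j-1}$, we get
\begin{equation}\label{many}
H(\lambda_j\mid x_j,\omega_{j-1})\ge H(y_{j-1}\mid x_j)-I(y_{j-1};\omega_{j-1})\ge\Delta-(j-1)J.
\end{equation}

To bound $\chi$, let $x'$ be a conditionally independent copy of $x_j$, given $(x_0,y_j,\omega_j)$. It lies in the block of $x_j$, and \eqref{Q} shows that
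\[(x_j-x')/\lambda_j\in Q_{j-1}-Q_{j-1}.\]
Fix $x_j$ and $\omega_{j-1}$. There are at most $R$ choices for $x'$. If $x'\ne x_j$, then Lemma \ref{periods}(b) leaves $N^{O(\e)}$ choices for $\lambda_j$. If $x'=x_j$, there are at most $U\le R$ choices for $\lambda_j$. Thus
\[H(\lambda_j,x'\mid x_j,\omega_{j-1})\le\log R+O(\e)n.\]
By \eqref{many} and $H(x'\mid x_j,\omega_j)\ge\chi$, the left side is at least $\Delta-(j-1)J+\chi$. Together with \eqref{chi}, this proves \eqref{step}.

Now add the three inequalities \eqref{step}, and compare with \eqref{upper}:
\[n+\log U+\sigma n+3\Delta-6J\le 2n-2\log U+O(\e)n.\]
By \eqref{excess},
\[3\log U+3\Delta-6J\ge6(\Delta-J)\ge6\tau n-O(\e)n.\]
Hence $\sigma+6\tau\le1+O(\e)$, and $\e$ was arbitrary. \qed

\subsection{Proofs of Lemmas \ref{energy} and \ref{periods}}
Unit equations were first used for sums and products by Chang \cite{Ch}; see also \cite{Mu}. The path counting in Lemma \ref{energy}(a) follows an idea of Roche-Newton and Zhelezov \cite{RZ}, and bounds like those of Lemma \ref{energy} are used in \cite{ABP}.

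\medskip
\noindent\emph{Lemma \ref{energy}(a).}
Form a bipartite multigraph with $M$ classes on each side. For every $b$ with $b,b+h\in B$, join the left copy of $b\Gamma$ to the right copy of $(b+h)\Gamma$. Suppose that there are at least $2Md$ edges, where $d$ is a positive integer. We show that $d\le N^{o(1)}$.

Pass to a nonempty subgraph of minimum degree at least $d$, and select $d$ edges at each vertex. Fix an edge $b_0$ and an even number $l$. There are $d^l$ walks $b_0,b_1,\dots,b_l$ in which $b_j$ is a selected edge at the right end of $b_{j-1}$ when $j$ is odd, and at its left end when $j$ is even. For each walk define $g_0=1,g_1,\dots,g_l\in\Gamma$ by
\[g_j(b_j+h)=g_{j-1}(b_{j-1}+h)\quad(j\text{ odd}),\qquad g_jb_j=g_{j-1}b_{j-1}\quad(j\text{ even}).\]
The numbers $g_0,\dots,g_j$ determine the first $j$ steps. Telescoping gives
\[(b_0+h)g_0-hg_1+hg_2-\dots-hg_{l-1}-b_lg_l=0.\]

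Fix $b_l$ and a partition of the $l+1$ terms into minimal vanishing subsums. There are at most $l/2$ parts. By (U) there are $N^{o(1)}$ choices for all the ratios $g_i/g_j$ within the parts. Now reveal $g_1,g_2,\dots$ in order. The first term of each part has at most $d$ possible values, and the other terms are determined. Hence $d^l\le|B|N^{o(1)}d^{l/2}$. Since $l$ is arbitrary, $d\le N^{o(1)}$.

\medskip
\noindent\emph{Lemma \ref{energy}(b).}
Clear denominators, and let $f$ and $g$ be the Fourier transforms of $1_B$ and $1_W$ on the circle. For $l\ge2$, the number $T=\|f\|_{2l}^{2l}$ counts the solutions of
\[b_1+\dots+b_l=b_{l+1}+\dots+b_{2l}.\]
Choosing $b_1$ and the classes of the other variables, we see from (U) that at most $|B|M^{2l}N^{o(1)}$ solutions have no vanishing proper subsum. If a given subsum with $j$ terms vanishes, then $2\le j\le2l-2$. By H\"older's inequality, the number of such solutions is at most
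\[\|f\|_j^j\,\|f\|_{2l-j}^{2l-j}\le|B|^{l/(l-1)}T^{(l-2)/(l-1)}.\]
It follows that $T\le N^{o(1)}(|B|^l+|B|M^{2l})$. Therefore
\[E(B,W)\le\|f\|_{2l}^2\|g\|_{2l/(l-1)}^2\le N^{o(1)}\bigl(|B|+|B|^{1/l}M^2\bigr)|W|^{1+1/l},\]
and again $l$ is arbitrary. \qed

\medskip
\noindent\emph{Lemma \ref{periods}.}
Let $W_u=\{x:\nu(x)>u\}$. Then $\int_0^\infty|W_u|\,du=1$, and
\[\sum_{b,b'\in B}\sum_x\min\{\nu(x),\nu(x+b-b')\}=\int_0^\infty E(B,W_u)\,du.\]
So (a) follows from Lemma \ref{energy}(b). For (b), let $B$ be the intersection of $P$ with a class. It has size $N^{O(1)}$, and all its differences lie in $P-P$. Part (a) with $M=1$ gives $|B|^2\le\delta^{-2}N^{o(1)}(|B|+1)$. \qed

\subsection{Proof of Lemma \ref{blocks}}
Let $a$ and $c$ be independent and uniform on $B$. Let $S_k$ be a sum of $k$ further independent copies of $a$. The numbers $r_k=H(a\mid a+S_k)$ are nondecreasing and at most $n$. So there is a $k$, bounded in terms of $\e$, with
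\[r_{2k+1}-r_k\le\e^2n.\]
Let $W_1,W_2$ be independent copies of $S_k$, and let $\nu$ be their law. Put
\[z=a+c,\qquad Y=(a+W_1,\ c+W_2),\qquad x=z+W_1+W_2.\]
Then $x$ is a function of $Y$, and it is independent of $(a,c)$ given $z$. Also $z$ is a function of $(a,c)$. Hence
\begin{equation}\label{cheap}
I(a,c;Y\mid z)\le I(a,c;Y\mid x)=H(a,c\mid x)-2r_k\le2\e^2n.
\end{equation}
Let $(a',c')$ be a conditionally independent copy of $(a,c)$, given $(z,Y)$. Put $h=a'-a=c-c'$.

\medskip
\noindent\emph{There are many choices for $h$.}
Let $q$ be the probability that $h=0$. If $a$ and $a'$ were independent given $z$ alone, this probability would be $|B+B|/|B|^2$. The data processing inequality and \eqref{cheap} give
\[q\log\frac{|B|^2}{|B+B|}-\log2\le I(a;a'\mid z)\le2\e^2n,\]
so $q\le\e$. By the assumption on differences, $H(a\mid h)\le\e n+\log(N/t)$. Thus
\[I(a;h)\ge\log t-\e n-O(1).\]
On the other hand $I(a;h)\le I(a;c,c')=H(c'\mid c)-H(c'\mid a,c)$, and by \eqref{cheap}
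\[H(c'\mid a,c)\ge H(c\mid z,Y)\ge\sigma n-2\e^2n-O(1).\]
Since $H(a'\mid a)=H(c'\mid c)$, we obtain
\begin{equation}\label{degree}
H(a'\mid a)\ge\log t+(\sigma-2\e)n.
\end{equation}

\medskip
\noindent\emph{Most values of $h$ are periods.}
As $W_1$ is independent of $(a,c)$,
\[I(W_1;h)\le I(Y;a'\mid a,c)\le H(a'\mid z)-H(a'\mid z,Y)\le2\e^2n.\]
Exchanging $(a,c)$ with $(a',c')$ shows that $(W_1-h,-h)$ has the same law as $(W_1,h)$. Let $p_h$ be the law of $W_1$ given $h$. Then each of
\[\log\frac{p_h(W_1)}{\nu(W_1)},\qquad\log\frac{p_h(W_1)}{\nu(W_1-h)}\]
has mean at most $2\e^2n$, and its negative part has mean at most $1$. So each exceeds $\e n$ with probability at most $3\e$.

Let $P$ be the set of values of $h$ for which, with conditional probability at least $1/2$, neither exceeds $\e n$. Then $h\in P$ with probability at least $1-12\e$. For $h\in P$ we have
\[\sum_w\min\{\nu(w),\nu(w-h)\}\ge N^{-\e}/2.\]
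Hence $P-P$ is a set of $N^{-3\e}$-periods.

\medskip
\noindent\emph{The blocks.}
Take a maximal family of disjoint $R$-element subsets of $B$, each contained in a translate of $P$. Every translate $a+P$ contains fewer than $R$ uncovered elements of $B$. Suppose that fewer than $\e|B|$ elements are covered. Since $a'$ is uniform, it is then an uncovered element of $a+P$ with probability at least $1-13\e$. This gives
\[H(a'\mid a)\le\log R+13\e n+\log2,\]
which contradicts \eqref{degree}. \qed

\subsection{Proof of Theorem \ref{structure}}
For independent $X$ and $Y$ define the \emph{overlap}
\[s(X,Y)=H(X)+H(Y)-H(X+Y)=H(X\mid X+Y)=H(Y\mid X+Y).\]
For a homomorphism $\pi$, the chain rule gives
\begin{equation}\label{split}
s(X,Y)\le s(\pi X,\pi Y)+H(X\mid X+Y,\pi X,\pi Y).
\end{equation}
The last term is the average overlap of $(X\mid\pi X=u)$ and $(Y\mid\pi Y=v)$. It is at most $H(X\mid\pi X)$, and at most $H(Y\mid\pi Y)$.

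We work first in $\F_2^m$. Let $d[X;Y]$ be the Ruzsa distance, equal to $H(X+Y)-\frac12H(X)-\frac12H(Y)$ for independent copies. We use two results from \cite{GGMT}.
\begin{itemize}
\item[(PFR)] For any $X,Y$ in $\F_2^m$ there is a subspace $V$ whose uniform distribution has distance at most $11d[X;Y]$ from $X$. Consequently
\[H(\pi_VX)\le22d[X;Y],\qquad\log|V|\le H(X)+22d[X;Y].\]
\item[(BSG)] If $T_1+T_2+T_3=0$ in $\F_2^m$, then
\[\E_z\,d[(T_1\mid T_2=z);(T_3\mid T_2=z)]\le\sum_{i<j}I(T_i;T_j).\]
\end{itemize}

Call $Y$ \emph{$\theta$-saturated} if $H(Y\mid\pi_VY)\le\theta\log|V|$ for every subspace $V$. Given variables $Y_i$, choose $V$ maximizing
\[\sum_iH(Y_i\mid\pi_VY_i)-\theta\log|V|.\]
Then $\theta\log|V|\le\sum_iH(Y_i)$, and every $\pi_VY_i$ is $\theta$-saturated. We say that $V$ \emph{saturates} the $Y_i$.

\begin{lemma}\label{two}
For every $\eta>0$ there is a $\theta>0$ such that, for independent $X,Y$ in $\F_2^m$ with $Y$ $\theta$-saturated,
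\[s(X,Y)\le\eta\,(H(X)+H(Y)).\]
\end{lemma}

To the best of our recollection, a result of this kind was obtained from (PFR), by a similar induction, by A.~Cohen \cite{Co}. We claim no novelty for the lemma, and we prove the form we need. The identity \eqref{fibring} and the use of (BSG) come from \cite{GGMT}.

\begin{proof}
The statement is trivial for $\eta\ge1/2$. Let $\eta_0$ be the infimum of the $\eta$ for which it holds, and suppose that $\eta_0>0$. Let $\delta$ be small in terms of $\eta_0$. Choose $\theta\le\delta$ which works for $\eta=\eta_0+\delta$, and put $\theta'=\delta\theta/4$. There are $X$ and a $\theta'$-saturated $Y$ with
\[s(X,Y)>(\eta_0-\delta)h,\qquad h=H(X)+H(Y).\]
Let $X_1,X_2,Y_1,Y_2$ be independent copies. Choose a subspace which saturates $X_1+Y_1$ and $Y_1+Y_2$ with parameter $\theta$. It has size at most $e^{3h/\theta}$. Replace all variables by their images in the quotient. Now $H(X)+H(Y)\le h$, and by \eqref{split}
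\[s:=s(X,Y)\ge(\eta_0-2\delta)h.\]
Moreover, for every subspace $V$ of the quotient,
\begin{equation}\label{sat}
H(Y\mid\pi_VY)\le\theta'(\log|V|+3h/\theta).
\end{equation}

Let $(Z,Z')$ be either $(X_1+Y_2,\,Y_1+X_2)$ or $(X_1+X_2,\,Y_1+Y_2)$. In both cases $Z'$ is $\theta$-saturated. Put
\[X_u=(X_1\mid Z=u),\qquad Y_w=(Y_1\mid Z'=w),\qquad F=\E_{u,w}\,s(X_u,Y_w).\]
With $T_1=X_1+Y_1$ and $\Sigma=Z+Z'$, we have
\[s(Z,Z')=H(Z\mid\Sigma),\qquad 2s=H(Z\mid T_1,\Sigma)+F.\]
Hence
\begin{equation}\label{fibring}
s(Z,Z')+F=2s+I(T_1;Z\mid\Sigma).
\end{equation}
Let $V_u$ saturate $X_u$ with parameter $\theta$, and let $\pi_u$ be its quotient map. Then $\E\log|V_u|\le h/\theta$, and $V_u$ does not depend on $w$. So \eqref{split} and \eqref{sat} give
\begin{equation}\label{fibres}
F\le\E_{u,w}\,s(\pi_uX_u,\pi_uY_w)+\delta h.
\end{equation}
By the choice of $\theta$,
\[s(Z,Z')+F\le\eta\bigl(H(Z)+H(Z')+H(X_1\mid Z)+H(Y_1\mid Z')\bigr)+\delta h\le2\eta h+\delta h.\]
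Comparing with \eqref{fibring}, we get $I(T_1;Z\mid\Sigma)\le7\delta h$ for both choices of $Z$.

From now on $(Z,Z')$ is the first choice. Then $H(Z)=H(Z')\le h-s$, and \eqref{fibring} gives
\begin{equation}\label{Flower}
F\ge2s-2\eta(h-s)\ge(2\eta_0^2-O(\delta))h.
\end{equation}
Put $T_2=Y_1+X_2$ and $T_3=X_1+X_2$, so that $T_1+T_2+T_3=0$. All three mutual informations $I(T_i;T_j\mid\Sigma)$ are at most $7\delta h$. For $I(T_2;T_3\mid\Sigma)$ this follows by exchanging $X_1$ and $X_2$.

Conditioning on $(T_2,\Sigma)$ is the same as conditioning on $(Z,Z')$, and it turns $T_1$ into $X_u+Y_w$. So (BSG), applied for each value of $\Sigma$, and (PFR) give subspaces $V_{u,w}$ with
\[\E\,H\bigl(\pi_{V_{u,w}}(X_u+Y_w)\bigr)=O(\delta)h,\qquad\E\log|V_{u,w}|=O(h).\]
Since $\pi_uX_u$ is $\theta$-saturated and $\theta\le\delta$,
\[\E\,H(\pi_uX_u)\le\E\,H(\pi_{V_{u,w}}X_u)+\theta\,\E\log|V_{u,w}|=O(\delta)h.\]
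Now \eqref{fibres} gives $F=O(\delta)h$, which contradicts \eqref{Flower}.
\end{proof}

We pass to $\Z^d$ by repeated reduction modulo $2$, a method of Green, Manners and Tao \cite{GMT}. It matters here that the subspaces depend on $Y$ only.

\begin{lemma}\label{lattice}
For every $\eta>0$ there is a constant $C_1$ with the following property. If $Y$ takes at most $N$ values in $\Z^d$, then to each value $y$ one can assign a subspace $V(y)\subset\Q^d$ of dimension at most $C_1\log N$, so that every finitely supported $X$ independent of $Y$ satisfies
\[s(X,Y)\le\eta\,(H(X)+H(Y))+\E_y\,H(X\mid\pi_{V(y)}X).\]
\end{lemma}

\begin{proof}
Take $\theta$ from Lemma \ref{two}, and put $C_1=1/(\theta\log2)$. We keep $N$ fixed and use induction on the number of values of $Y$. Let $L$ be the lattice generated by the differences of these values. After a translation, $Y\in L$.

If $L$ has rank at most $C_1\log N$, let every $V(y)$ be its span $V$. Then $X+Y$ determines $\pi_VX$, and the inequality follows.

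Otherwise, a subspace of $L/2L$ which saturates $Y$ modulo $2L$ has size at most $N^{1/\theta}$, so it is proper. Let $L'\subset L$ be its preimage, and let $\pi$ be the quotient map $\Z^d\to\Z^d/L'$. Then $\pi Y$ is not constant. The sum $\pi X+\pi Y$ determines $X$ modulo $L$. Conditioning on this coset and applying Lemma \ref{two} in $L/L'$, we get
\[s(\pi X,\pi Y)\le\eta\,(H(\pi X)+H(\pi Y)).\]
Each $(Y\mid\pi Y=v)$ takes fewer values than $Y$, so the induction hypothesis assigns the subspaces $V(y)$. It bounds the last term of \eqref{split} by
\[\eta\,\bigl(H(X\mid\pi X)+H(Y\mid\pi Y)\bigr)+\E_y\,H(X\mid\pi_{V(y)}X,\pi X).\]
Adding the two bounds completes the induction.
\end{proof}

To prove Theorem \ref{structure}, take $\eta=\e/4$ and $\kappa=\e/(2C_1)$. Choose $V\subset\Q^d$ maximizing
\[H(X\mid\pi_VX)-\kappa\dim V.\]
Then $\dim V\le\kappa^{-1}\log N$. A further quotient by a subspace of dimension $j$ lowers the entropy of $\pi_VX$ by at most $\kappa j$. Lemma \ref{lattice}, applied in the lattice $\pi_V\Z^d$, gives
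\[s(\pi_VX,\pi_VY)\le2\eta\log N+\kappa C_1\log N=\e\log N.\]

If $X$ and $Y$ are uniform on $A$ and $B$, then \eqref{split} gives
\[H(\pi_VX)\le\log(|A+B|/|B|)+\e\log N.\]
By Markov's inequality, the translates of $V$ which have probability at least $N^{-\e}e^{-H(\pi_VX)}$ contain $X$ with probability at least $\e/(1+\e)$. There are at most $N^{2\e}|A+B|/|B|$ of them. \qed

\subsection{Remarks}
Read backwards, Theorem \ref{main} is an unconditional statement about counterexamples. Suppose that there are arbitrarily large sets of integers with at most $|A|^{13/7-\e}$ sums and products. Then for some $k$ and $c>0$ there are subgroups of $\Q^\times$, of arbitrarily large rank $r$, in which $x_1+\dots+x_k=1$ has more than $e^{cr}$ nondegenerate solutions.

The obstacle to the full conjecture is the factor $j$ in \eqref{step}. Fixing the ratios $\lambda_1,\dots,\lambda_{j-1}$ confines the walk to a sparse part of $A$. In the model case $J=0$, and the walk could be continued indefinitely. We do not know how to remove this loss in general.

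\section{Many sums and many products}
Erd\H os and Szemer\'edi also conjectured that $kA$ or $A^{(k)}$ has size $|A|^{k-o(1)}$. Bourgain and Chang \cite{BC} proved that the exponent tends to infinity with $k$, and P\'alv\"olgyi and Zhelezov \cite{PZ} obtained the order $\log k/\log\log k$. For real numbers the exponent is $O(\log k/\log\log k)$ \cite{BSSZ}. Under Conjecture \ref{unit} it is linear in $k$ for the integers. The same exponent was obtained in \cite{ABP} for integers with few prime factors.

\begin{theorem}\label{kfold}
Assume Conjecture \ref{unit}. For every $k\ge2$, every $\e>0$ and every finite $A\subset\Q$,
\[|kA|\gg_{k,\e}|A|^{-\e}\min\left\{|A|^k,\ \frac{|A|^{2k+1}}{|A^{(k)}|^2}\right\}.\]
In particular, $\max\{|kA|,|A^{(k)}|\}\gg_{k,\e}|A|^{(2k+1)/3-\e}$.
\end{theorem}

\begin{proof}
We may assume that $A$ is positive. Let $N=|A|$ and
\[K=\bigl(|A^{(k)}|/N\bigr)^{1/(k-1)}.\]
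For some $1\le j<k$ we have $|A^{(j+1)}|\le K|A^{(j)}|$. Fix $\delta>0$, and apply Theorem \ref{structure} to $A$ and $A^{(j)}$ in the multiplicative group. We get a group $\Gamma$ of rank $O(\log N)$ and a set $B\subset A$, with $|B|\gg_{k,\delta}N$, which meets at most $KN^\delta$ classes. By the Cauchy--Schwarz inequality and Lemma \ref{energy}(b), for $1\le i<k$,
\[|(i+1)B|\ge\frac{|B|^2|iB|^2}{E(B,iB)}\ge|iB|\,N^{-2\delta-o(1)}\min\{N,\ N^2/K^2\}.\]
Multiplying these inequalities gives
\[|kA|\ge N^{-2k\delta-o(1)}\min\{N^k,\ N^{2k-1}/K^{2(k-1)}\}.\]
This is the required bound, since $\delta$ is arbitrary.
\end{proof}

By \cite{BSSZ}, the conclusion of Theorem \ref{kfold} is false for real numbers when $k$ is large. So some arithmetic input, such as Conjecture \ref{unit}, is necessary for it.

\begin{thebibliography}{99}

\bibitem{ABP} R. Agrawal, T. F. Bloom and G. Petridis, More on the sum-product problem for integers with few prime factors, arXiv:2512.04931.

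\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, The sum-product conjecture is false for real numbers, arXiv:2605.28781.

\bibitem{BC} J. Bourgain and M.-C. Chang, On the size of $k$-fold sum and product sets of integers, J. Amer. Math. Soc. 17 (2004), 473--497.

\bibitem{Ch} M.-C. Chang, Sum and product of different sets, Contrib. Discrete Math. 1 (2006).

\bibitem{Co} A. Cohen, preprint on subsets of $\F_2^n$ with moderate doubling (cited from memory, for credit only).

\bibitem{Cu} A. Cushman, A note on the sum-product problem and the convex sumset problem, arXiv:2512.13849.

\bibitem{El} Gy. Elekes, On the number of sums and products, Acta Arith. 81 (1997), 365--367.

\bibitem{EST} P. Erd\H os, C. L. Stewart and R. Tijdeman, Some diophantine equations with many solutions, Compositio Math. 66 (1988), 37--56.

\bibitem{ESz} P. Erd\H os and E. Szemer\'edi, On sums and products of integers, in: Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 213--218.

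\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, Linear equations in variables which lie in a multiplicative group, Ann. of Math. 155 (2002), 807--836.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, On a conjecture of Marton, Ann. of Math. 201 (2025), 515--549.

\bibitem{GMT} B. Green, F. Manners and T. Tao, Sumsets and entropy revisited, Random Structures Algorithms 66 (2025).

\bibitem{HRSZ} B. Hanson, M. Rudnev, I. Shkredov and D. Zhelezov, The sum-product problem for integers with few prime factors, Compositio Math. 161 (2025).

\bibitem{KS} S. V. Konyagin and I. D. Shkredov, On sum sets of sets having small product set, Proc. Steklov Inst. Math. 290 (2015), 288--299.

\bibitem{Mu} A. Mudgal, An Elekes--R\'onyai theorem for sets with few products, Int. Math. Res. Not. (2024).

\bibitem{PZ} D. P\'alv\"olgyi and D. Zhelezov, Query complexity and the polynomial Freiman--Ruzsa conjecture, Adv. Math. 392 (2021).

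\bibitem{RZ} O. Roche-Newton and D. Zhelezov, A bound on the multiplicative energy of a sum set and extremal sum-product problems, Mosc. J. Comb. Number Theory 5 (2015).

\bibitem{So} J. Solymosi, Bounding multiplicative energy by the sumset, Adv. Math. 222 (2009), 402--408.

\bibitem{ZWZ} K. Zhang, Y. Wang and Y. Zeng, A refined sum-product estimate via higher energies, arXiv:2609.25711.

\bibitem{ZZW} K. Zhang, Y. Zeng and Y. Wang, Ideal-smooth sets and an explicit upper bound for the real sum-product exponent, arXiv:2610.05725.

\end{thebibliography}

\end{document}
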